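\documentclass{article}
\title{Higher scissors congruence groups\\ in hyperbolic and spherical geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem{df}{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pen}{\mathcal{P}}
\newenvironment{pf}{\noindent{\it Proof:}\quad}{\hfill$QED$\medskip}

\begin{document}
\maketitle

\begin{abstract}
We show that the higher scissors congruence groups of hyperbolic $n$-space, $n\ge4$, have infinite rank in every degree $i\neq1$. With one exception, we determine the rank of the reduced groups of all spheres in these degrees. For the hyperbolic plane we describe the second group by ideal pentagons and relate it to Milnor's $K_2(\R)$.
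\end{abstract}

\section{Introduction}

The scissors congruence group of a space $X$ of constant curvature records whether two polytopes can be cut into isometric pieces. Zakharevich \cite{za} exhibited it as the group $K_0(X)$ of a spectrum, whose higher homotopy groups $K_i(X)$ record the relations between different ways of cutting. To determine these groups is the higher version of Hilbert's third problem. We always allow the full isometry group of $X$.

Malkiewich \cite{ma} solved the problem in dimension one. In general he reduced it to group homology:
$$K_i(X)\otimes\Q\cong H_i\left(Isom(X);Pt(X)\otimes\Q^t\right),$$
where $Pt(X)$ is the module of oriented polytopes and $\Q^t$ is the orientation character. A trace map, which detects nontrivial classes for many groups of isometries, was constructed in \cite{bg}.

For spheres one considers the reduced groups $\widetilde K_i(\Sp^n)$, obtained by dividing out suspensions. They vanish rationally if $n$ is even. Klang, Kuijper, Malkiewich, Mehrle and Wittich \cite{kk} assembled them into a Hopf algebra under the join and deduced that $\widetilde K_i(\Sp^n)\neq0$ for odd $n$ and even $i$. Hyperbolic geometry has neither joins nor products, and we are not aware of any earlier nontrivial element of $K_i(\Hy^n)$ with $n\ge2$ and $i\ge1$.

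This leaves the questions in which degrees the hyperbolic groups are nontrivial, and whether there is anything in odd degrees for spheres. Sections 2 and 3 give the following answer.

\medskip
\noindent{\bf Theorem.} {\em The groups in the following list have the indicated rank.}
\begin{center}
\begin{tabular}{|l|l|c|}
\hline
Group & Degrees & Rank\\
\hline\hline
$K_i(\Hy^n)$, $n\ge4$ & all $i\neq1$ & infinite\\
$K_i(\Hy^2)$, $K_i(\Hy^3)$ & $i$ divisible by $2$ or by $3$ & infinite\\
$\widetilde K_i(\Sp^n)$, $n\ge5$ odd & all $i\neq1$ & $2^{\aleph_0}$\\
$\widetilde K_i(\Sp^3)$ & all $i\neq1,3$ & $2^{\aleph_0}$\\
$\widetilde K_i(\Sp^3)$ & $i=3$ & infinite\\
\hline
\end{tabular}
\end{center}

In particular, the group of scissors automorphisms of a hyperbolic polytope of dimension at least two has infinite-dimensional rational homology in every degree $i\ge2$, see Corollary \ref{aut}.

The hyperbolic classes in this theorem are defined over number fields. In Section 4 we look more closely at the hyperbolic plane and find classes of a different nature. Let $\Pen$ be the $\Q$-vector space generated by ideal pentagons up to orientation-preserving isometry, with two relations: a pentagon is the negative of its mirror image, and the alternating sum of the six pentagons in an ideal hexagon is zero.

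\medskip
\noindent{\bf Theorem.} {\em One has $K_1(\Hy^2)\otimes\Q=0$, and there is an exact sequence
$$0\to\Pen\to K_2(\Hy^2)\otimes\Q\stackrel{D}{\to}\Lambda^3_\Q(\R/\pi\Q)\to0,$$
where $D$ is the Dehn invariant. Sending the pentagon $(0,x,y,1,\infty)$ to the Steinberg symbol $\{y,1-x\}$ defines a surjection from $\Pen$ onto $K_2(\R)\otimes\Q$.}
\medskip

By the Gauss--Bonnet formula, the angles of a hyperbolic polygon modulo $\pi\Q$ determine its class in $K_0(\Hy^2)$ up to a subgroup of rank one. The theorem shows that in degree two the corresponding subgroup has rank $2^{\aleph_0}$.

Our results do not solve the higher problem completely. We do not decide whether $K_1$ vanishes in dimensions $n\ge3$. For $\Hy^2$ and $\Hy^3$ we leave open the degrees $i\ge5$ prime to $6$. Where the list says ``infinite'' we do not in general know the cardinality, and we do not know whether $\Pen\to K_2(\R)\otimes\Q$ is injective.

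The passage between polytopes, posets of subspaces and twisted homology of orthogonal groups goes back to Dupont and Sah, see \cite{du}. It was related to Dehn invariants by Cathelineau \cite{ca} and by Campbell and Zakharevich \cite{cz}, and Goncharov \cite{go} connected it with Borel classes. Our arithmetic input is the theorem of Borel and Yang \cite{by}. We use it to show that the Dehn invariant is surjective over the real algebraic numbers, which serves as a substitute for the missing join. The complex of ideal polygons in Section 4 was used up to degree three by Parry and Sah \cite{ps}, and the vanishing of $K_1(\Hy^2)\otimes\Q$ is essentially contained in their calculation.

\section{The hyperbolic case}

We will construct a Dehn invariant which lowers the dimension by two, and prove that it is onto for algebraic polytopes. This reduces the problem to classes that can be detected by volumes and Borel classes.

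\subsection{Preparations}

All groups are discrete. The letter $F$ stands for $\R$ or for the field $\R_0=\overline\Q\cap\R$.

\medskip
\noindent{\bf Twisted homology.} Let $G$ be a group of orthogonal transformations of a quadratic space, and let $\Q^t$ be $\Q$ with $G$ acting by the determinant. If $G$ acts on a pair of posets $(T,T')$, we put
$$h^G_*(T,T')=H_*\left(EG\times_G(|T|,|T'|);\Q^t\right).$$
We omit $G$ when it is clear. These groups vanish if $G$ contains a central element of determinant $-1$ which acts trivially on $T$.

Put $A^c_*(F)=H_*(O(c,F);\Q^t)$. Then $A^c_*=0$ for odd $c$. Since a reflection inverts $SO(2,F)$, we have
\begin{equation}\label{A2}
A^2_j(F)=\Lambda_\Q^j\left(SO(2,F)\otimes\Q\right)\ \mbox{for odd }j,\qquad A^2_j(F)=0\ \mbox{for even }j.
\end{equation}
In particular $A^2_*(\R_0)\to A^2_*(\R)$ is injective. For odd $j$ the space $A^2_j(\R_0)$ is infinite-dimensional, because already $SO(2,\Q)$ has infinite rank.

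\medskip
\noindent{\bf Posets of subspaces.} Give $F^{n+1}$ the form $-x_0^2+x_1^2+\ldots+x_n^2$. Let $G_n(F)$ be the subgroup of its orthogonal group which preserves the upper sheet of the hyperboloid. Let $T_n(F)$ be the poset of subspaces $U$ of signature $(d,1)$ with $0\le d<n$. These are the proper nonempty totally geodesic subspaces of $\Hy^n$ defined over $F$, and we call $d$ the dimension of $U$.

Similarly, let $S_c(F)$ be the poset of proper nonzero linear subspaces of the Euclidean space $F^c$. Adding the whole space to these posets gives cones $\overline T_n$ and $\overline S_c$.

\begin{df} We put
$$\K^n_i(F)=h^{G_n(F)}_{i+n}(\overline T_n,T_n),\qquad \Sigma^c_i(F)=h^{O(c,F)}_{i+c-1}(\overline S_c,S_c),$$
and we let $\epsilon_c:A^c_*=h_*(\overline S_c)\to h_*(\overline S_c,S_c)$ be the natural map.
\end{df}

The relative homology of $(\overline T_n(\R),T_n(\R))$ is $Pt(\Hy^n)$, concentrated in degree $n$. Hence Malkiewich's theorem \cite{ma} and its reduced version (see \cite{kk}) say that
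\begin{equation}\label{malk}
K_i(\Hy^n)\otimes\Q\cong\K^n_i(\R),\qquad \widetilde K_i(\Sp^{c-1})\otimes\Q\cong\Sigma^c_i(\R).
\end{equation}
Over $\R_0$ we use nothing but the definition.

For $n=0$ we have $\K^0_*=\Q$, in degree $0$. For $n=1$ the group acts transitively on the discrete set $T_1$ with stabilizer $O(1)$. Thus $h_*(T_1)=0$ and $\K^1_0(F)=H_1(G_1(F);\Q^t)=F_{>0}$. In the same way $h_*(S_2)=0$, so $\epsilon_2$ is an isomorphism.

\subsection{Construction of the Dehn invariant}

Fix $n$ and write $T=T_n$. Let $T^{(d)}\subset T$ consist of the subspaces of dimension at most $d$, and let $T[d]\subset T$ consist of those of dimension different from $d$. There is an inclusion of pairs $(T^{(d)},T^{(d-1)})\subset(T,T[d])$.

\begin{lem}\label{link} For $0\le d<n$ and $c=n-d$ there are isomorphisms, natural in $F$,
\begin{align*}
h_*(T^{(d)},T^{(d-1)})&\cong h_*^{G_d}(\overline T_d,T_d)\otimes A^c_*,\\
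h_*(T,T[d])&\cong h_*^{G_d}(\overline T_d,T_d)\otimes h_*^{O(c)}(\overline S_c,S_c),
\end{align*}
under which the inclusion of pairs induces $id\otimes\epsilon_c$.
\end{lem}

\begin{pf} A simplex of $T$ which is not in $T[d]$ is a flag containing exactly one subspace $U$ of dimension $d$. It consists of a flag ending in $U$ and a flag starting from $U$. The poset of proper subspaces above $U$ is the poset of proper nonzero subspaces of $U^\perp$, and adding $U$ to it gives the cone over it. Thus the chain complex of $(T,T[d])$ is the direct sum, over all $U$, of copies of
$$C_*(\overline T_d,T_d)\otimes C_*(\mbox{cone over }S_c,\ S_c).$$
The chain complex of $(T^{(d)},T^{(d-1)})$ is the subcomplex in which the second factor is the cone point.

Since $F$ is real closed, $G_n(F)$ is transitive on the subspaces $U$ of dimension $d$. The stabilizer is $G_d(F)\times O(c,F)$. The claim follows from Shapiro's lemma and the K\"unneth formula.
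\end{pf}

Because of $A^1_*=0$, the inclusion $T^{(n-2)}\subset T$ induces an isomorphism on $h_*$.

\begin{df} For $n\ge2$, the Dehn invariant
$$D:\K^n_i(F)\to\bigoplus_{a+b=i}\K^{n-2}_a(F)\otimes A^2_{b+1}(F)$$
is the composition
$$h_{i+n}(\overline T,T)\stackrel{\partial}{\to}h_{i+n-1}(T)\cong h_{i+n-1}(T^{(n-2)})\to h_{i+n-1}(T^{(n-2)},T^{(n-3)}).$$
\end{df}

This map is natural in $F$. In degree zero it corresponds to the sum of the codimension two faces of a polytope tensored with their dihedral angles, but we will not need this description.

\subsection{Invariant forms}

Suppose that a group $\Gamma$ acts smoothly on a contractible manifold $X$. A closed form $\eta$ with $\gamma^*\eta=\det(\gamma)\eta$ for all $\gamma\in\Gamma$ defines a class $[\eta]\in H^*(\Gamma;\R^t)$. It is obtained by integrating $\eta$ over the values of an equivariant, augmentation-preserving chain map from $C_*(E\Gamma)$ to the smooth singular chains $C_*^{sm}(X)$.

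\begin{lem}\label{carrier} Let $\Gamma$ also act on a poset $T$. Suppose that submanifolds $X_U\subset X$, $U\in T$, are given with $\gamma X_U=X_{\gamma U}$, and that for each simplex $\sigma$ of $T$ the intersection $X_\sigma=\bigcap_{U\in\sigma}X_U$ is a nonempty contractible submanifold. If $\eta$ restricts to zero on every $X_U$, then $[\eta]$ pulls back to zero on $E\Gamma\times_\Gamma|T|$.
\end{lem}

\begin{pf} The complex $C_*(E\Gamma)\otimes C_*(T)$ is free over $\Gamma$, and $X_\tau\subset X_\sigma$ when $\sigma$ is a face of $\tau$. To obtain a carrier which grows with the simplex, we subdivide. A simplex of the barycentric subdivision lying in $\tau$ has the form $\sigma_0\subset\ldots\subset\sigma_k$, and its faces have smallest element $\sigma_j\supset\sigma_0$. We therefore use the cover of $|T|$ by the open stars of the vertices instead. Let $Y\subset|T|\times X$ be the set of pairs $(p,x)$ with $x\in X_U$ for at least one vertex $U$ of the open simplex containing $p$. This condition does grow with the simplex, and the corresponding carrier is the subcomplex
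$$N_\sigma=\sum_{U\in\sigma}C_*^{sm}(X_U)\subset C_*^{sm}(X).$$
All intersections of the $X_U$ with $U\in\sigma$ are nonempty and contractible. By the Mayer--Vietoris spectral sequence, $N_\sigma$ has the homology of a point.

The acyclic carrier theorem now gives an equivariant, augmentation-preserving chain map $f:C_*(E\Gamma)\otimes C_*(T)\to C_*^{sm}(X)$ which sends $C_*(E\Gamma)\otimes\sigma$ into $N_\sigma$. As $X$ is contractible, $f$ is equivariantly homotopic to a chain map factoring through $C_*(E\Gamma)$. So the pull-back of $[\eta]$ is represented by $z\mapsto\int_{f(z)}\eta$, and this cochain is zero.
\end{pf}

\noindent{\bf The Borel--Yang theorem.} Let ${\bf G}$ be a connected, simply connected, absolutely almost simple group over a number field $E$. For an archimedean place $w$ of $E$ let $X_w$ be the symmetric space of ${\bf G}(E_w)$, and let $I_w$ be the algebra of ${\bf G}(E_w)$-invariant forms on $X_w$. By \cite[Theorem 2.1]{by} and the van Est isomorphism, the natural map
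\begin{equation}\label{BY}
\bigotimes_wI_w\to H^*({\bf G}(E);\R)
\end{equation}
is an isomorphism. By the K\"unneth formula this extends to products and to restrictions of scalars of such groups. Hence it holds for the spin group of any nondegenerate form of rank at least three.

Let $q$ be one of the forms $-x_0^2+x_1^2+\ldots+x_n^2$ with $n\ge2$, or $x_1^2+\ldots+x_c^2$ with $c\ge3$. Let $s$ be the reflection in the last coordinate. For a number field $E\subset\R_0$, let $\Gamma_E$ be the group generated by $s$ and the image of $Spin(q,E)$.

The group $G_n(\R_0)$, resp.\ $O(c,\R_0)$, is generated by reflections in vectors $u$ with $q(u)=1$. It is therefore the increasing union of the groups $\Gamma_E$. By (\ref{BY}), $H^*(\Gamma_E;\R^t)$ is the $(-1)$-eigenspace of $s$ on $\bigotimes_wI_w$.

\begin{pro}\label{zero} Over $\R_0$, the maps
$$h_*(T_n)\to h_*(\overline T_n)\quad(n\ge2),\qquad h_*(S_c)\to h_*(\overline S_c)\quad(c\ge1)$$
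are zero. In particular $\epsilon_c$ is injective over $\R_0$ for every $c\ge1$.
\end{pro}

\begin{pf} For $c=1,2$ we have $h_*(S_c)=0$. In the other cases let $q$ be as above, of rank $r$, and let $T_E$ be the subposet of $T_n$, resp.\ $S_c$, consisting of the subspaces defined over $E$. Homology commutes with increasing unions. So it suffices to show that every class in $H^*(\Gamma_E;\R^t)$ pulls back to zero on $E\Gamma_E\times_{\Gamma_E}|T_E|$.

Let $X=\prod_wX_w$. For $U\in T_E$ let $\iota_U$ be the involution which is $+1$ on $U$ and $-1$ on $U^\perp$, and let $X_U=\prod_wX_{w,U}$ be its fixed set in $X$. The involutions belonging to a flag commute, so they generate a finite group. Since $X$ is simply connected and nonpositively curved, their common fixed set is a nonempty, contractible, totally geodesic submanifold. Thus Lemma \ref{carrier} applies.

An element of $\bigotimes_wI_w$ on which $s$ acts by $-1$ is a sum of products, each having at least one factor $\eta\in I_w$ with $s^*\eta=-\eta$. It remains to show that such an $\eta$ vanishes on $X_{w,U}$.

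{\bf Real places.} If $q$ is definite, then $X_w$ is a point and $\eta=0$. Otherwise $X_w=\Hy^n$, and $\eta$ is a multiple of the volume form. The fixed set $X_{w,U}$ is the hyperbolic subspace belonging to $U\otimes_w\R$ or to $U^\perp\otimes_w\R$, whichever is indefinite. It has dimension less than $n$, so $\eta$ vanishes on it.

{\bf Complex places.} Here $X_w=SO(r,\C)/SO(r)$, and $I_w$ is the algebra of bi-invariant forms on the compact Lie group $SO(r)$. This is its de Rham cohomology $H_{dR}^*(SO(r))$. If $r$ is odd, then $s$ acts like $-s\in SO(r)$, and $\eta=0$.

If $r$ is even, then $H_{dR}^*(SO(r))$ is generated by classes coming from $U(r)$, which are fixed by $s$, and by the class $\chi$ pulled back from the sphere along $SO(r)\to S^{r-1}$. We have $s^*\chi=-\chi$ and $\chi^2=0$. Hence $\eta$ is divisible by $\chi$.

After applying an element of $SO(r,\C)$ we may assume that $U\otimes_w\C$ is a coordinate subspace, of dimension $0<a<r$. Restriction to $X_{w,U}$ then corresponds to restriction to $SO(a)\times SO(r-a)$. An orbit of this subgroup in $S^{r-1}$ lies in $S^{a-1}$, so $\chi$ restricts to zero.
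\end{pf}

\subsection{Surjectivity of the Dehn invariant}

\begin{pro}\label{onto} For $n\ge2$ and all $i$, the map
$$D:\K^n_i(\R_0)\to\bigoplus_{a+b=i}\K^{n-2}_a(\R_0)\otimes A^2_{b+1}(\R_0)$$
is surjective.
\end{pro}

\begin{pf} Let $T=T_n(\R_0)$. We first show by induction on $d$ that $h_*(T^{(d)})\to h_*(T)$ is injective. This is trivial for $T^{(-1)}=\emptyset$.

Let $y\in h_*(T^{(d)})$ map to zero in $h_*(T)$. Then it maps to zero in $h_*(T,T[d])$. By Lemma \ref{link} and Proposition \ref{zero}, the map
$$h_*(T^{(d)},T^{(d-1)})\to h_*(T,T[d])$$
is injective. Hence $y$ is the image of some $y'\in h_*(T^{(d-1)})$. Also $y'$ maps to zero in $h_*(T)$. By induction $y'=0$, and so $y=0$.

In particular $h_*(T^{(n-3)})\to h_*(T^{(n-2)})$ is injective, so that
$$h_*(T^{(n-2)})\to h_*(T^{(n-2)},T^{(n-3)})$$
is surjective. Finally, $\partial:h_{*+1}(\overline T,T)\to h_*(T)$ is surjective by Proposition \ref{zero}. Thus $D$ is a composition of surjections.
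\end{pf}

\subsection{Pairing with Borel classes}

We have to make sure that algebraic classes survive over $\R$. Denote by $J^n_i$ the image of $\K^n_i(\R_0)\to\K^n_i(\R)$.

Let $b\in H^3_c(GL(N,\C);\R)$ be the Borel class. It corresponds to a nonzero multiple of the form $Tr(X[Y,Z])$ on $u(N)$, whose restriction to $so(N)$ is nonzero for $N\ge3$. For a field automorphism $\sigma$ of $\C$, let $b^\sigma$ be the pull-back of $b$ along $\sigma$, a cohomology class of the discrete group $GL(N,\C)$. We use the same name for its restrictions to subgroups. Let $v\in H^n(G_n(\R);\R^t)$ be the class of the volume form of $\Hy^n$.

\begin{pro}\label{three} For $n\ge2$ and $a\ge1$, the space $J^n_{3a}$ is infinite-dimensional.
\end{pro}

\begin{pf} Apply Lemma \ref{carrier} to $X=\Hy^n$, with $X_U$ the totally geodesic subspace given by $U$. It shows that $v$ pulls back to zero on the Borel construction of $T_n(\R)$. The same then holds for each product
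$$v\cup b^{\sigma_1}\cup\ldots\cup b^{\sigma_a}\in H^{n+3a}(G_n(\R);\R^t).$$
By the exact sequence of the pair $(\overline T_n(\R),T_n(\R))$, these products vanish on the kernel of
$$H_{n+3a}(G_n(\R);\Q^t)\to\K^n_{3a}(\R).$$

Choose a number field $E\subset\R_0$ with $m$ complex places, for instance $E=\Q(2^{1/(2m+1)})$. Extend each of these places to an automorphism of $\C$. Taking $\sigma_1,\ldots,\sigma_a$ among these automorphisms, we get $\binom ma$ products.

On $\Gamma_E$, the class $v$ is given by a nonzero element of $I_w$ for the real place $E\subset\R$, and $b^\sigma$ is given by a nonzero element of $I_w$ for the complex place $\sigma|_E$. By (\ref{BY}), the $\binom ma$ products are linearly independent in $H^*(\Gamma_E;\R^t)$. So the image of $H_{n+3a}(\Gamma_E;\Q^t)$ in $\K^n_{3a}(\R)$ has dimension at least $\binom ma$. This image lies in $J^n_{3a}$, and $m$ is arbitrary.
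\end{pf}

\subsection{Conclusion}

\begin{thm}\label{hyp} The group $K_i(\Hy^n)$ has infinite rank in each of the following cases:\\
i) $n\ge2$ and $i$ is divisible by $2$ or by $3$,\\
ii) $n\ge4$ and $i\neq1$.
\end{thm}

\begin{pf} By (\ref{malk}) it is enough to show that $J^n_i$ is infinite-dimensional. Proposition \ref{onto}, the naturality of $D$ and the injectivity of $A^2_*(\R_0)\to A^2_*(\R)$ give
\begin{equation}\label{DJ}
D(J^n_i)=\bigoplus_{a+b=i}J^{n-2}_a\otimes A^2_{b+1}(\R_0)\qquad(n\ge2).
\end{equation}
We saw in Section 2.1 that $J^0_0$ and $J^1_0$ are nonzero. By (\ref{DJ}) and induction, $J^n_0\neq0$ for all $n$.

If $i$ is even, the summand with $a=0$ in (\ref{DJ}) is infinite-dimensional by (\ref{A2}). If $i$ is a positive multiple of $3$, we apply Proposition \ref{three}. This proves i).

Now let $n\ge4$ and let $i\ge3$ be odd. Then $J^{n-2}_3\neq0$ by Proposition \ref{three}, and $A^2_{i-2}(\R_0)$ is infinite-dimensional. So the summand with $a=3$ in (\ref{DJ}) is infinite-dimensional. This proves ii).
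\end{pf}

A scissors automorphism of a polytope $P$ cuts $P$ into finitely many polytopes and reassembles them to $P$ by isometries. Let $Aut(P)$ be the group of scissors automorphisms, taken up to refinement.

\begin{cor}\label{aut} Let $P\subset\Hy^n$, $n\ge2$, be a compact polytope with nonempty interior. Then $H_i(Aut(P);\Q)$ is infinite-dimensional for every $i\ge2$.
\end{cor}

\begin{pf} By \cite{kl}, $Aut(P)$ has the homology of a component of the infinite loop space of the scissors congruence spectrum. Its rational homology is thus the free graded-commutative algebra on $\bigoplus_{i\ge1}K_i(\Hy^n)\otimes\Q$. By Theorem \ref{hyp} there are infinitely many generators in degree $3$ and in each positive even degree.
\end{pf}

\section{The spherical case}

In this section $F=\R$. We first construct classes of odd degree for the $3$-sphere and then carry them to higher dimensions by joins.

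\subsection{The 3-sphere}

Write $L_*=H_*(SU(2);\Q)$, and let $B_*\subset L_*$ be the image of the homology of the diagonal circle.

\begin{lem}\label{torus} For $j\ge1$, the space $B_{2j}$ has dimension $2^{\aleph_0}$.
\end{lem}

\begin{pf} Consider the central extension of $SL(2,\C)$ by $K_2(\C)$. Lifts of $diag(x,x^{-1})$ and $diag(y,y^{-1})$ have commutator $\{x,y\}^2$, see \cite[\S8]{mi}. Composing the extension class with $d\log:K_2(\C)\to\Omega^2_{\C/\Q}$ gives a class $\omega\in H^2(SL(2,\C);\Omega^2_{\C/\Q})$.

On the torus class $x_1\wedge\ldots\wedge x_{2j}$, the cup power $\omega^j$ takes the value
$$c_j\,d\log x_1\wedge\ldots\wedge d\log x_{2j}$$
for a rational number $c_j\neq0$. The unit circle contains $2^{\aleph_0}$ algebraically independent numbers. The forms belonging to different $2j$-element sets of these numbers are linearly independent.
\end{pf}

\begin{pro}\label{s3} The space $\Sigma^4_3$ is infinite-dimensional. For $j\ge1$, the space $\Sigma^4_{3+2j}$ has dimension $2^{\aleph_0}$.
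\end{pro}

\begin{pf} The group $SO(4)$ is the quotient of $SU(2)\times SU(2)$ by a group of order two, and a reflection exchanges the factors. Thus $A^4_*$ is the $(-1)$-eigenspace of the graded flip on $L_*\otimes L_*$.

Filter $S_4$ by the dimension $d$ of the subspaces. As in Lemma \ref{link}, the relative groups are $h_*(\overline S_d,S_d)\otimes A^{4-d}_*$. They vanish for $d=1,3$. For $d=2$ we get $A^2_*\otimes A^2_*$, which is the twisted homology of the stabilizer $O(2)\times O(2)$ of a plane. So the image of $h_*(S_4)$ in $A^4_*$ comes from a maximal torus, and
$$\ker(\epsilon_4)\subset B_*\otimes B_*.$$

Let $\lambda=b^\sigma\cup b^\tau\in H^6(SU(2);\R)$ for automorphisms $\sigma,\tau$ of $\C$, and extend it by zero to a linear map $L_*\to\R$. The class $b$ restricts to zero on the diagonal $\C^*\subset SL(2,\C)$, whose symmetric space is a line. Hence $\lambda$ vanishes on $B_*$, and $\lambda\otimes id$ vanishes on $\ker(\epsilon_4)$. For $y\in L_6$ and $z\in B_{2j}$, $j\ge0$, we have
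\begin{equation}\label{yz}
y\otimes z-z\otimes y\in A^4_{6+2j},\qquad(\lambda\otimes id)(y\otimes z-z\otimes y)=\lambda(y)\otimes z.
\end{equation}

Apply (\ref{BY}) to the group $Spin(3,E)\subset SU(2)$ of unit quaternions with coefficients in a number field $E\subset\R_0$ with $m$ complex places. It shows that the classes $\lambda$ belonging to the $\binom m2$ pairs of these places are linearly independent. Taking $z=1$ in (\ref{yz}) gives $\dim\Sigma^4_3\ge\binom m2$ for all $m$.

Now fix $\lambda$ and $y$ with $\lambda(y)\neq0$. By (\ref{yz}), the map
$$B_{2j}\to\Sigma^4_{3+2j},\qquad z\mapsto\epsilon_4(y\otimes z-z\otimes y)$$
is injective, and we apply Lemma \ref{torus}. The dimension cannot exceed $2^{\aleph_0}$, which is the cardinality of the defining chain complex.
\end{pf}

\subsection{Joins}

By \cite{kk}, the sum $\Sigma=\bigoplus_{c,i\ge0}\Sigma^c_i$, with $\Sigma^0_*=\Q$, is a bigraded Hopf algebra. It is connected with respect to $c$ and graded-commutative with respect to $i$. By \cite[Theorem 7.5]{mm}, it is the free graded-commutative algebra on any homogeneous lift of its indecomposables.

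\begin{thm}\label{sph} Let $n\ge3$ be odd and $i\neq1$. Then $\widetilde K_i(\Sp^n)$ has rank $2^{\aleph_0}$, unless $n=i=3$, in which case the rank is infinite.
\end{thm}

\begin{pf} We have $\Sigma^1_*=0$ and $\Sigma^2_b=A^2_{b+1}(\R)$. By (\ref{A2}), the latter has dimension $2^{\aleph_0}$ for even $b$.

A nonzero $\theta\in\Sigma^2_b$ is indecomposable and has even degree. It can therefore be taken as one of the polynomial generators, and it is not a zero divisor. So for $0\neq x\in\Sigma^{c-2}_a$ and even $b$, the map
$$\Sigma^2_b\to\Sigma^c_{a+b},\qquad\theta\mapsto x\theta$$
is injective.

Fix $0\neq\theta_0\in\Sigma^2_0$ and put $c=n+1$. For even $i$ we take $x=\theta_0^{(c-2)/2}$; this is the case treated in \cite{kk}. For odd $i\ge3$ and $c\ge6$ we take $x=x_3\theta_0^{(c-6)/2}$ with $0\neq x_3\in\Sigma^4_3$. For odd $i\ge3$ and $c=4$ the claim is Proposition \ref{s3}.
\end{pf}

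\section{The planar case}

{\bf Outline.} In dimension two the poset contributes only the rotation group, and what remains is the twisted homology of $G=G_2(\R)\cong PGL(2,\R)$. We will compute it from the action on the circle at infinity. A reflection kills the homology of the stabilizers of one and of two points, and it also kills all ideal quadrilaterals. Consequently every ideal pentagon is a cycle. We then show that these cycles are nontrivial.

\subsection{Ideal polygons}

Write $M_j=H_j(G;\Q^t)$. On $PGL(2,\R)$, the character $\Q^t$ is the sign of the determinant. Since $h_*(T_2)=A^2_*$, the pair $(\overline T_2,T_2)$ gives an exact sequence
\begin{equation}\label{les}
A^2_{i+2}\to M_{i+2}\to\K^2_i(\R)\stackrel{D}{\to}A^2_{i+1}\to M_{i+1}.
\end{equation}

\begin{df} Let $\Pen$ be the $\Q$-vector space generated by symbols $[P]$, for the $5$-element subsets $P\subset\R P^1$, with the relations\\
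i) $[gP]=sign(\det g)[P]$ for $g\in PGL(2,\R)$,\\
ii) $\sum_{k=0}^5(-1)^k[\{x_0,\ldots,\widehat{x_k},\ldots,x_5\}]=0$ for distinct points $x_0,\ldots,x_5$ in positive cyclic order.
\end{df}

\begin{pro}\label{polygons} One has $M_3=0$ and $M_4\cong\Pen$.
\end{pro}

\begin{pf} The modules $C_j=\Lambda^{j+1}\Q[\R P^1]$, with the simplicial boundary operator, form a resolution of $\Q$. We consider the spectral sequence $H_q(G;C_j\otimes\Q^t)\Rightarrow M_{j+q}$.

For $j=0$ we get the twisted homology of the affine group $\R\rtimes\R^*$. It is computed from the groups $H_p(\R^*;\Lambda^l_\Q\R\otimes\Q^t)$. For $l=0$ the element $-1\in\R^*$ acts on the coefficients by $-1$, and for $l>0$ the element $2$ acts by $2^l$. So all these groups vanish.

For $j=1$ the relevant group is the stabilizer of $\{0,\infty\}$. The map $x\mapsto-x$ is central in it, fixes $0\wedge\infty$ and has negative determinant. So again all homology groups vanish.

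For $j\ge2$ the stabilizers are finite, and only $q=0$ contributes. Hence $M_*$ is the homology of the complex $\overline C_j=(C_j\otimes\Q^t)_G$, $j\ge2$.

Let $x_0,\ldots,x_3$ be in positive cyclic order. There is a $g\in G$ with $gx_k=x_{3-k}$ for all $k$, because this permutation preserves the cross ratio. The element $g$ reverses the orientation of the circle, and it fixes $x_0\wedge\ldots\wedge x_3$, because the permutation is even. So $\overline C_3=0$.

Cyclic permutations and the reversal of five letters are even. Thus $\overline C_4$ is generated by the elements $[P]=x_0\wedge\ldots\wedge x_4$, with the points of $P$ in positive cyclic order, subject to i). Dividing by $\partial\overline C_5$ imposes ii).
\end{pf}

\subsection{Pentagons and Steinberg symbols}

We write Milnor's $K_2(\R)\otimes\Q$ additively. It is the quotient of $\Lambda^2_\Q(\R^*\otimes\Q)$ by the relations $\{x,1-x\}=0$.

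Five points $x_0,\ldots,x_4$ in positive cyclic order are mapped by a unique element of $PSL(2,\R)$ to $(0,1-\beta,\alpha,1,\infty)$, where
\begin{equation}\label{ab}
\alpha=\frac{(x_2-x_0)(x_4-x_3)}{(x_3-x_0)(x_4-x_2)},\qquad\beta=\frac{(x_3-x_1)(x_4-x_0)}{(x_3-x_0)(x_4-x_1)}.
\end{equation}
The pairs that occur are those with $\alpha,\beta<1$ and $\alpha+\beta>1$.

\begin{pro}\label{symbol} The formula $\kappa[P]=\{\alpha,\beta\}$ defines a surjective homomorphism $\kappa:\Pen\to K_2(\R)\otimes\Q$.
\end{pro}

\begin{pf} {\bf Independence of the first vertex.} By (\ref{ab}), passing to $x_1,\ldots,x_4,x_0$ replaces $(\alpha,\beta)$ by $(\beta,(1-\beta)/\alpha)$. We have
$$\{\beta,(1-\beta)/\alpha\}=-\{\beta,\alpha\}=\{\alpha,\beta\}.$$

{\bf Relation i).} Invariance under $PSL(2,\R)$ is clear. The reflection $x\mapsto1-x$ exchanges $\alpha$ and $\beta$, and so it changes the sign of the symbol.

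{\bf Relation ii).} Normalize the hexagon to $(0,p,r,s,1,\infty)$ with $0<p<r<s<1$. Abbreviate $m=s-p$, $p'=1-p$, $r'=1-r$ and $s'=1-s$. By (\ref{ab}), the alternating sum is
$$\left\{\frac m{p'},\frac{r'}{p'}\right\}-\{s,r'\}+\{s,p'\}-\{r,p'\}+\left\{\frac rs,\frac ms\right\}-\left\{\frac{rs'}{sr'},\frac m{sp'}\right\}.$$
Expanding by bilinearity and skew-symmetry, the first five terms give
$$\{m,r'\}-\{m,p'\}+\{r',p'\}+\{r',s\}+\{s,p'\}-\{r,p'\}+\{r,m\}-\{r,s\}-\{s,m\}.$$
The last symbol is equal to
\begin{align*}
&\{m,r'\}+\{r',p'\}+\{r',s\}+\{s,p'\}-\{r,p'\}+\{r,m\}-\{r,s\}-\{s,m\}\\
&\qquad+\{s',m\}-\{s',s\}-\{s',p'\}.
\end{align*}
The difference is
$$\{m,s'\}-\{m,p'\}+\{s',p'\}+\{s',s\}=\left\{\frac m{p'},\frac{s'}{p'}\right\}+\{s',s\}.$$
Both symbols on the right vanish, because $m+s'=p'$ and $s'+s=1$.

{\bf Surjectivity.} The space $K_2(\R)\otimes\Q$ is spanned by the symbols $\{\alpha,\beta\}$ with $\alpha,\beta$ positive and different from $1$. Passing to inverses and roots multiplies a symbol by a nonzero rational number. So we may assume $\frac12<\alpha,\beta<1$, and such a symbol is $\kappa$ of a pentagon.
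\end{pf}

\begin{thm}\label{plane} One has $K_1(\Hy^2)\otimes\Q=0$, and there is an exact sequence
$$0\to\Pen\to K_2(\Hy^2)\otimes\Q\stackrel{D}{\to}\Lambda^3_\Q(\R/\pi\Q)\to0.$$
The space $\Pen$ maps onto $K_2(\R)\otimes\Q$ and has dimension $2^{\aleph_0}$.
\end{thm}

\begin{pf} By (\ref{A2}) we have $A^2_2=A^2_4=0$ and $A^2_3=\Lambda^3_\Q(\R/\pi\Q)$. Inserting this and Proposition \ref{polygons} into (\ref{les}), for $i=1$ and $i=2$, gives the first two assertions. The surjection is Proposition \ref{symbol}. Finally, $K_2(\R)\otimes\Q$ has dimension $2^{\aleph_0}$, as one sees from $d\log:K_2(\R)\to\Omega^2_{\R/\Q}$.
\end{pf}

\noindent{\bf Examples.} If $0<x<y<1$ are algebraically independent, then $d\log y\wedge d\log(1-x)\neq0$. So the single ideal pentagon $(0,x,y,1,\infty)$ gives a nonzero element of $K_2(\Hy^2)\otimes\Q$ with vanishing Dehn invariant.

For an element of odd degree, take $E=\Q(2^{1/3})$ and a quaternion division algebra over $E$ which splits at the real place. Let $\Gamma$ be a torsion-free subgroup of finite index in the norm one group of a maximal order. Then $Y=\Gamma\backslash(\Hy^2\times\Hy^3)$ is a closed oriented $5$-manifold, and the real place gives a homomorphism $\Gamma\to PSL(2,\R)$.

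If $\sigma$ extends the complex place, then $v\cup b^\sigma$ restricts to a nonzero multiple of the volume class of $Y$. Its value on the fundamental class is therefore a nonzero multiple of $vol(Y)$, see \cite{go} and \cite[Theorem 1]{ku}. As in the proof of Proposition \ref{three}, it follows that $[Y]$ has nonzero image in $K_3(\Hy^2)\otimes\Q$.

\end{document}
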